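\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\jpsi}{J/$\psi$}
\newcommand{\lth}{\lambda_\vartheta}
\newcommand{\lph}{\lambda_\varphi}
\newcommand{\ltp}{\lambda_{\vartheta\varphi}}
\newcommand{\lt}{\tilde{\lambda}}
\newcommand{\pT}{p_{\rm T}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{center}
{\Large\bf Complete frame relations for quarkonium polarization\\[3mm]
measured in finite kinematic cells}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
\textbf{Abstract}
\end{center}

\begin{quote}
The rotation invariants of a decay angular distribution are derived
for two frames connected by a single rotation. A measurement, however,
integrates over a cell in transverse momentum and rapidity, inside
which the rotation angle changes. We determine exactly which pairs of
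results one event sample can give in two frames, with no assumption on
the production mechanism or on how the polarization varies in the
cell. For dilepton decays the answer consists of the equality of the
known invariant $\lt$ and of one new inequality: the two results
define two points on a hemisphere, whose angular distance cannot
exceed the spread of the rotation angle. These conditions are
necessary and sufficient. We also give the exact conditions when the
kinematic distribution is known, when the particle has any spin, and
when the frames are not coplanar. Among all possible invariants of the
dilepton distribution, only the functions of $\lt$ survive the
integration. In exchange, results in different frames carry
independent information: for a fixed mixture of processes polarized
along $n$ known axes, they provide $2n$ acceptance-independent numbers
besides $\lt$.
\end{quote}

\newpage
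\sloppy

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Mechanisms of quarkonium production that give similar cross sections
can give very different polarizations~\cite{BR,book}. The polarization
is read from three parameters of the dilepton angular distribution,
$\lth$, $\lph$ and $\ltp$, whose values change between the helicity
(HX), Collins-Soper (CS)~\cite{CS} and Gottfried-Jackson~\cite{GJ}
frames. Faccioli, Louren\c{c}o, Seixas and W\"ohri~\cite{FLSW,FLS}
built an analysis method on the fact that
\begin{equation}
\lt = \frac{\lth + 3\lph}{1-\lph}
\label{eq:lt}
\end{equation}
is the same for all quantization axes in the production plane. They
proposed it as a way to compare experiments of different acceptance,
and as a check on results obtained in two frames. The Lam-Tung
relation~\cite{LT} is the case $\lt = 1$. This quantity has since been
reported by several experiments, among them CMS~\cite{CMS} and
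PHENIX~\cite{PHENIX}.

Later work enlarged the list of invariants. Palestini~\cite{Pal} found
a second one, which involves $\ltp$, and pointed out that equal values
of $\lt$ do not ensure that two results are related by a rotation. The
physical domain of the parameters in one frame was determined in
Refs.~\cite{Pal,FLSW11}. Invariants for parity-violating decays and
for higher spins were given in Refs.~\cite{FLSWpv,SC}. Ma, Qiu and
Zhang~\cite{MQZ} described a general construction for any spin, both
for rotations in the production plane and for arbitrary ones.
Gavrilova and Teryaev~\cite{GT} obtained the spin-1 invariants from
the density matrix, an approach shared with quantum
tomography~\cite{MRT}, and compared them among the four frames of the
PHENIX measurement. Peng \emph{et al.}~\cite{Peng} expressed the
invariants through the orientation of a natural axis which may lie
outside the production plane.

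These classifications refer to one rotation, common to all events. The
angle between the HX and CS axes depends on the quarkonium momentum,
and it varies by tens of degrees inside cells of ordinary size. That
integration over a cell affects the frame-dependent parameters was
stressed in Ref.~\cite{FLSW}. In studies of top-quark entanglement,
Cheng, Han and Low~\cite{CHL} have shown that density matrices
averaged in different event-dependent bases are inequivalent, and have
found the bases most favourable to that measurement. To our knowledge,
it has not been determined what \emph{does} relate the results
obtained in two frames. The equality of $\lt$ remains true, but it
accepts pairs of results that no sample can produce. The equality of
the other invariants, like the transformation law evaluated at the
centre of the cell, rejects pairs that are correct.

In this paper we derive the complete relation. The only inputs are
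rotational covariance and the positivity of the spin density matrix.
For each set of conditions we also show that any results satisfying
them are produced by some sample, so that no stronger
model-independent statement can be made from the same information.

Section~\ref{sec:concepts} defines the cell-averaged parameters.
Section~\ref{sec:two} contains the main result, Eq.~\ref{eq:main},
which needs only the boundaries of the cell. In Section~\ref{sec:kin}
we use instead the distribution of the events in the cell. In
Section~\ref{sec:inv} we show that $\lt$ is the only exact invariant
and construct further acceptance-independent quantities from several
frames. Sections~\ref{sec:spin} and~\ref{sec:nc} treat arbitrary spin
and non-coplanar frames, and Section~\ref{sec:ex} gives examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local and cell-averaged polarization}
\label{sec:concepts}

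We take the $y$ axis perpendicular to the production plane and denote
by $\hat n$ the lepton direction in the quarkonium rest frame. For
inclusive, parity-conserving production,
\begin{align}
W(\hat n) &= \frac{3}{4\pi(3+\lth)}
\left(1+\lth\cos^2\vartheta+\lph\sin^2\vartheta\cos2\varphi
+\ltp\sin2\vartheta\cos\varphi\right) \nonumber\\
&= \frac{3}{8\pi}\left(1-\hat n^{T}\rho\,\hat n\right) .
\label{eq:W}
\end{align}
Here $\rho$ is the real part of the spin density matrix in the
Cartesian basis~\cite{GT}. It can be any real positive semidefinite
matrix of unit trace with $\rho_{xy}=\rho_{yz}=0$. We describe it by
one real and one complex number,
\begin{equation}
\begin{split}
s &= \rho_{xx}+\rho_{zz} = \frac{2(1-\lph)}{3+\lth}
   = \frac{2}{3+\lt}\, ,\\
q &= \rho_{xx}-\rho_{zz}+2i\rho_{xz}
   = \frac{2(\lth-\lph-2i\ltp)}{3+\lth}\, .
\end{split}
\label{eq:sq}
\end{equation}
Positivity is equivalent to $|q|\le s\le1$. A rotation of the frame by
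$\delta$ about $y$ multiplies $n_x+in_z$ by $e^{i\delta}$, so that the
transformation law of Ref.~\cite{FLSW} reads
\begin{equation}
s\to s\, ,\qquad q\to e^{2i\delta}q\, .
\label{eq:law}
\end{equation}
For a particle of mass $m$ and rapidity $y$, the angle from HX to CS
calculated in that paper can be written as
\begin{equation}
\tan\delta = \frac{\pT}{m\tanh|y|}\, ,
\label{eq:delta}
\end{equation}
with the axes at negative rapidity oriented so that
$0\le\delta\le\pi/2$.

Let $\kappa$ denote the production kinematics. By a \emph{sample} we
mean a probability distribution of $\kappa$ in the cell, with averages
$\av{\cdot}$, together with a local polarization $s(\kappa)$,
$q(\kappa)$ in a frame A. The distribution may include any acceptance
factor that depends only on $\kappa$. A second frame, B, is rotated by
$\delta(\kappa)$ with respect to A. Since $W$ depends linearly on $s$
and $q$, the integrated distributions again have the form of
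Eq.~\ref{eq:W}, with parameters
\begin{equation}
S=\av{s}\, ,\qquad Q_A=\av{q}\, ,\qquad Q_B=\av{e^{2i\delta}q}\, .
\label{eq:avg}
\end{equation}
The value of $S$ is common to the two frames, which is the identity
$\lt_A=\lt_B$. We leave aside the trivial case $S=0$ and define, from
the integrated parameters in each frame,
\begin{equation}
\eta=\frac{Q}{S}=\frac{\lth-\lph-2i\ltp}{1-\lph}\, ,
\qquad |\eta|\le1\, .
\label{eq:eta}
\end{equation}
A physical result is thus a value of $S$ in $(0,1]$ and a point $\eta$
of the unit disc. For a purely polar distribution, $\eta=\lth$.

The averages in Eq.~\ref{eq:avg} are measurable even with partial
angular coverage, by applying the method of moments~\cite{mom} at each
$\kappa$. Write $W=g_0+s\,g_1+\re q\;g_2+\im q\;g_3$, which defines
four linearly independent polynomials $g_j(\hat n)$, and let
$\mathcal{E}(\kappa,\hat n)$ be the efficiency. The matrix
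$K_{jk}(\kappa)=\int\mathcal{E}g_jg_k\,\mathrm{d}\Omega$ is invertible
wherever a nonzero solid angle is accepted. In a cell made of such
points, the event weights $w=K^{-1}g$ satisfy
$\int\mathcal{E}\,w\,W\,\mathrm{d}\Omega=(1,s,\re q,\im q)$. Summed
over the observed events, they estimate $(1,S,\re Q_A,\im Q_A)$ times
the produced yield. A fit with constant parameters need not return
these averages if the polarization varies in the cell. This is one of
the biases to which the following relations are sensitive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation between the results in two frames}
\label{sec:two}

Diagonalizing $\rho(\kappa)$ expresses the local distribution as a
mixture of three longitudinal polarizations~\cite{Pal}. One is along
$y$ and has $(s,q)=(0,0)$. The other two are along axes in the
production plane and have $(s,q)=(1,\xi)$, with $|\xi|=1$. We can
therefore regard any sample as made of a fraction $1-S$ of ``normal''
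events and a fraction $S$ of ``planar'' events. Each planar event
carries a phase factor $\xi_A$ in frame A and
$\xi_B=e^{2i\delta}\xi_A$ in frame B. Denoting by braces the average
over planar events,
\begin{equation}
\eta_A=\{\xi_A\}\, ,\qquad \eta_B=\{\xi_B\}\, ,\qquad
c_{\rm p}\equiv\{e^{2i\delta}\}=\{\xi_A^*\xi_B\}\, .
\end{equation}
The variance of $\xi$ is $1-|\eta|^2$ in each frame. The Schwarz
inequality for the covariance of $\xi_A$ and $\xi_B$ gives
\begin{equation}
|c_{\rm p}-\eta_A^*\eta_B|\le r\, ,\qquad
r\equiv\sqrt{(1-|\eta_A|^2)(1-|\eta_B|^2)}\, .
\label{eq:disc}
\end{equation}

Suppose that the values of $\delta$ in the cell fill an interval of
centre $\delta_0$ and full width $\Delta\le\pi$. Then
$\re(e^{-2i\delta_0}c_{\rm p})\ge\cos\Delta$. Combining this with
Eq.~\ref{eq:disc}, we find that every sample satisfies
\begin{equation}
\boxed{
\begin{gathered}
\lt_A=\lt_B\, ,\\[1mm]
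\re\!\left(e^{-2i\delta_0}\eta_A^*\eta_B\right)
+\sqrt{(1-|\eta_A|^2)(1-|\eta_B|^2)}\;\ge\;\cos\Delta\, .
\end{gathered}}
\label{eq:main}
\end{equation}
To see the meaning of the inequality, we remove the central rotation
by setting $a=e^{2i\delta_0}\eta_A$ and $b=\eta_B$, and lift the unit
disc to a hemisphere,
\begin{equation}
\hat N(a)=\left(\re a,\ \im a,\ \sqrt{1-|a|^2}\right) .
\end{equation}
Write $a^*b=X+iY$ and call $\gamma$ the angle between $\hat N(a)$ and
$\hat N(b)$. Then $\cos\gamma=X+r$, and the inequality states that
$\gamma\le\Delta$.

We now construct a sample for any pair of results obeying
Eq.~\ref{eq:main}. For $0<\gamma<\pi$ define
\begin{equation}
u_\pm=\pm\,\frac{b-e^{\mp i\gamma}a}{2i\sin\gamma}\, ,
\end{equation}
so that
\begin{equation}
u_++u_-=a\, ,\qquad e^{i\gamma}u_++e^{-i\gamma}u_-=b\, .
\label{eq:upm}
\end{equation}
Squaring $\cos\gamma-X=r$ and using
$r^2=1-|a|^2-|b|^2+X^2+Y^2$, we get
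$|a|^2+|b|^2-2X\cos\gamma=\sin^2\gamma+Y^2$. Therefore
\begin{equation}
|b-e^{\mp i\gamma}a|^2
=|a|^2+|b|^2-2X\cos\gamma\pm2Y\sin\gamma
=(\sin\gamma\pm Y)^2\, .
\end{equation}
Since $Y$ is the third component of $\hat N(a)\times\hat N(b)$, we have
$|Y|\le\sin\gamma$, and
\begin{equation}
|u_\pm|=\frac12\left(1\pm\frac{Y}{\sin\gamma}\right) ,\qquad
|u_+|+|u_-|=1\, .
\end{equation}
The moduli can thus be used as probabilities. We put fractions
$|u_\pm|$ of the planar events at $\delta=\delta_0\pm\gamma/2$, with
$\xi_A=e^{-2i\delta_0}u_\pm/|u_\pm|$, omitting a term if its weight is
zero. Both angles occur in the cell, because $\gamma\le\Delta$. We add
a fraction $1-S$ of normal events anywhere in the cell. By
Eq.~\ref{eq:upm} this sample gives the required $\eta_A$ and $\eta_B$.
For later use, it also has
\begin{equation}
c_{\rm p}=e^{2i\delta_0}(\cos\gamma+iY)
=\eta_A^*\eta_B+r\,e^{2i\delta_0}\, .
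\label{eq:edge}
\end{equation}
In the remaining cases, $\gamma=0$ (where $b=a$) and $\gamma=\pi$
(where $b=-a$ and $|a|=1$), it is enough to put all events at
$\delta=\delta_0+\gamma/2$ with $s=S$ and $q=S\eta_A$.
Equation~\ref{eq:edge} still holds.

We conclude that \emph{two physical results can come from the same
sample, in a cell where the rotation angle has centre $\delta_0$ and
spread $\Delta$, if and only if they satisfy Eq.~\ref{eq:main}}.

The known relations are its two extreme cases. For $\Delta=0$ the two
points on the hemisphere coincide, and we recover Eq.~\ref{eq:law}
with all its invariants. For $\Delta=\pi$ only positivity and the
equality of $\lt$ remain.

Two consequences are useful in practice. First, at given $\lt$ the
second invariant of Refs.~\cite{Pal,MQZ,GT} is equivalent to $|\eta|$;
for instance, Palestini's is $\lambda^*=(4+\lt)/(4|\eta|)$. Since
$\arcsin|\eta|$ is the distance from the pole of the hemisphere, its
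invariance is replaced by the sharp bound
\begin{equation}
\bigl|\,\arcsin|\eta_A|-\arcsin|\eta_B|\,\bigr|\le\Delta\, .
\end{equation}
Second, a result published in frame A can be translated to frame B
with an exact uncertainty. From Eq.~\ref{eq:sq},
\begin{equation}
\lth^B=\frac{\lt+3\cos\chi}{4+\lt-\cos\chi}\, ,
\qquad \cos\chi\equiv\re\eta_B\, ,
\label{eq:translate}
\end{equation}
where $\chi\in[0,\pi]$ is the distance of $\hat N(b)$ from $(1,0,0)$.
By the triangle inequality,
\begin{equation}
\bigl|\,\chi-\arccos\re(e^{2i\delta_0}\eta_A)\,\bigr|\le\Delta\, .
\label{eq:chi}
\end{equation}
All these values of $\chi$ are possible, because a half great circle
from $(1,0,0)$ to $(-1,0,0)$ through $\hat N(a)$ lies in the
hemisphere.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Use of the measured production kinematics}
\label{sec:kin}

With a steeply falling spectrum, most events occupy a small part of
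the cell. It is then more informative to replace $\delta_0$ and
$\Delta$ by the complex number
\begin{equation}
c=\av{e^{2i\delta}}\, ,
\end{equation}
which depends only on the momentum distribution of the sample. We have
$c=Sc_{\rm p}+(1-S)c_{\rm n}$, where $c_{\rm n}$ is the average over
normal events and $|c_{\rm n}|\le1$. Equation~\ref{eq:disc} then gives
\begin{equation}
|c-S\,\eta_A^*\eta_B|\;\le\;
1-S+S\sqrt{(1-|\eta_A|^2)(1-|\eta_B|^2)}\, .
\label{eq:cbound}
\end{equation}

Conversely, any $c$ obeying this inequality can be written as
$Sc_{\rm p}+(1-S)c_{\rm n}$, with $c_{\rm p}$ in the disc of
Eq.~\ref{eq:disc} and $c_{\rm n}$ in the unit disc. The range of
$\delta$ is now unrestricted, so the construction of
Section~\ref{sec:two} can be made for every $\delta_0$. By
Eq.~\ref{eq:edge}, it reaches every point on the boundary of the first
disc, at fixed $\eta_A$ and $\eta_B$. Mixing two such samples reaches
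every interior point. (This step is equivalent to the known fact that
complex $3\times3$ correlation matrices are mixtures of rank-one
ones~\cite{LiTam}.) Any $c_{\rm n}$ is obtained by sharing the normal
events between two angles. Hence \emph{two physical results can come
from a sample with a given $c$ if and only if they have the same $\lt$
and satisfy Eq.~\ref{eq:cbound}}.

If the local value of $\lt$ is constant in the cell, planar and normal
events have the same kinematic distribution and $c_{\rm p}=c$. The
necessary and sufficient condition is then Eq.~\ref{eq:disc} itself,
which can be squared and rearranged as
\begin{equation}
|\eta_B-c\,\eta_A|^2\le(1-|c|^2)(1-|\eta_A|^2)\, .
\label{eq:LT}
\end{equation}
In particular, this inequality accompanies the Lam-Tung relation
wherever that relation holds point by point.

Finally, suppose that the whole kinematic distribution is known and
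that $n$ frames are used. Let frame $k$ be rotated by
$\delta_k(\kappa)$ from frame A, so that $Q_k=\av{e^{2i\delta_k}q}$.
For real $t$ and complex $\mu$, the maximum of $ts+\re(\mu q)$ over
$|q|\le s\le1$ is $\max(0,t+|\mu|)$. Maximizing at each $\kappa$ gives
\begin{equation}
tS+\re\sum_k\mu_kQ_k\;\le\;
\Bigl\langle\max\Bigl(0,\
t+\Bigl|\sum_k\mu_ke^{2i\delta_k}\Bigr|\Bigr)\Bigr\rangle\, ,
\label{eq:support}
\end{equation}
with equality for a suitable local polarization. The attainable values
of $(S,Q_1,\dots,Q_n)$ form a compact convex set, being a continuous
linear image of the weakly compact convex set of functions with
$|q|\le s\le1$. Such a set is the intersection of its supporting
half-spaces. Equation~\ref{eq:support}, imposed for all $t$ and
$\mu_k$, is therefore also sufficient.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant and acceptance-independent quantities}
\label{sec:inv}

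Consider a mixture of $n$ processes with constant fractions $f_k$,
where process $k$ has constant parameters $s_k$, $q_k$ in frame $k$.
Such a mixture was used in Ref.~\cite{FLSW} to show that $\lt$ can be
independent of the acceptance while the frame-dependent parameters are
not, in any of the frames. Its local polarization is
\begin{equation}
s=\sum_kf_ks_k\, ,\qquad
q(\kappa)=\sum_k\alpha_k\,e^{-2i\delta_k(\kappa)}\, ,\qquad
\alpha_k=f_kq_k\, .
\label{eq:mix}
\end{equation}
It follows that $Q_j=\sum_kC_{jk}\alpha_k$, with
$C_{jk}=\av{e^{2i(\delta_j-\delta_k)}}$. This Gram matrix is
invertible whenever the functions $e^{2i\delta_k}$ are linearly
independent in the cell, and then
\begin{equation}
\alpha_k=\sum_j(C^{-1})_{kj}\,Q_j\, .
\label{eq:alpha}
\end{equation}
For two frames the condition is $|c|<1$, and
\begin{equation}
\alpha_A=\frac{Q_A-c^*Q_B}{1-|c|^2}\, ,\qquad
\alpha_B=\frac{Q_B-c\,Q_A}{1-|c|^2}\, .
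\label{eq:alpha2}
\end{equation}
Both $C$ and $Q$ depend on the cell and on the acceptance, but this
dependence cancels exactly in $\alpha$. \emph{For such mixtures there
are $2n$ acceptance-independent real quantities besides $\lt$, and
together they determine the decay distribution at every point of the
cell.} Unlike $\lt$, they require the natural frames to be among those
analysed. This can be tested by adding a frame, whose $\alpha$ must
vanish. The inversion of $C$ amplifies statistical errors in narrow
cells, so wide cells are preferable here.

The numbers defined by Eq.~\ref{eq:alpha} keep a meaning for an
arbitrary sample. They are the coefficients of the orthogonal
projection of $q$ on the functions $e^{-2i\delta_k}$, so that
\begin{equation}
\av{|q|^2}=Q^\dagger C^{-1}Q+
\Bigl\langle\Bigl|q-\sum_k\alpha_ke^{-2i\delta_k}\Bigr|^2\Bigr\rangle\, .
\end{equation}
The left-hand side is the cell average of the local second invariant
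and does not depend on the frame. The measurable quantity
$Q^\dagger C^{-1}Q$ is a lower bound on it, is at least as large as
each $|Q_k|^2$, and is exact for the mixtures of Eq.~\ref{eq:mix}.

The same mixtures show that no second invariant can be built from the
result in one frame. Fix any kinematic distribution with $|c|<1$ and
suppose that a function $G$ satisfies $G(S,Q_A)=G(S,Q_B)$ for all
local polarizations. Given $|Q_0|<S$, choose
\begin{equation}
s=S\, ,\qquad q=Q_0+h\,\frac{1-c\,e^{-2i\delta}}{1-|c|^2}\, ,
\label{eq:pert}
\end{equation}
which is physical for all sufficiently small complex $h$. This gives
$Q_A=Q_0+h$, while $Q_B=c\,Q_0$ does not depend on $h$. Hence
$G(S,Q_0+h)=G(S,Q_0)$. The function is locally constant, and therefore
constant, on the disc $|Q|<S$. If it is continuous, the same holds on
the boundary. \emph{As soon as $e^{2i\delta}$ varies in the cell, the
only frame-independent functions of $\lth$, $\lph$ and $\ltp$ are the
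functions of $\lt$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension to any spin}
\label{sec:spin}

To include $\chi$ states and parity-violating decays, we now use the
full complex density matrix $\varrho(\kappa)$ of a particle of spin
$J$, in the basis of eigenstates of $J_y$. The two cell averages are
\begin{equation}
\varrho^A_{MM'}=\av{\varrho_{MM'}}\, ,\qquad
\varrho^B_{MM'}=\av{e^{i(M-M')\delta}\varrho_{MM'}}\, ,
\end{equation}
and they have the same diagonal.

Let $c_k=\av{e^{ik\delta}}$ and assume $|c_k|<1$ for $k=1,\dots,2J$,
as is true for any continuous distribution of $\delta$. Take a
positive definite density matrix $\sigma$ and a small Hermitian matrix
$h$ with zero diagonal. In analogy with Eq.~\ref{eq:pert}, set
$\varrho_{MM}=\sigma_{MM}$ and
\begin{equation}
\varrho_{MM'}=\sigma_{MM'}+h_{MM'}\,
\frac{1-c_k\,e^{-ik\delta}}{1-|c_k|^2}\, ,\qquad k=M-M'\ne0\, .
\end{equation}
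This is a density matrix at every $\kappa$. It gives
$\varrho^A=\sigma+h$ and $\varrho^B_{MM'}=c_{M-M'}\sigma_{MM'}$. A
frame-independent function is therefore locally constant, hence
constant, on the convex set of positive definite matrices with a given
diagonal. Reflection symmetry, if imposed, only removes the elements
with odd $M-M'$ from $\sigma$ and $h$.

Keeping only the diagonal of $\varrho$ amounts to averaging the decay
distribution over rotations about $y$. Thus, \emph{for any spin, a
continuous function of the cell-averaged distribution $W(\hat n)$ is
frame-independent if and only if it depends only on the distribution
of $n_y$}. In the notation of Ref.~\cite{MQZ}, these are the functions
of the $T_{l,0}$. The remaining invariants of that paper hold at fixed
kinematics but not in a cell.

The counterpart of Eq.~\ref{eq:main} is a finite matrix condition. We
rotate frame A by the constant angle $\delta_0$, so that
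$|\delta|\le\Delta/2<\pi$, and define $T_k=\av{e^{ik\delta}\varrho}$
for $|k|\le2J$. These matrices satisfy
\begin{equation}
T_{-k}=T_k^\dagger\, ,\qquad T_0=\varrho^A\, ,\qquad
(T_{M-M'})_{MM'}=\varrho^B_{MM'}\, .
\label{eq:Tlin}
\end{equation}
Moreover, two block matrices built from them are positive
semidefinite:
\begin{equation}
\begin{split}
\mathcal T&=\bigl[T_{k-l}\bigr]_{k,l=0}^{2J}\succeq0\, ,\\
\mathcal L&=\bigl[T_{k-l+1}+T_{k-l-1}
-2\cos(\Delta/2)\,T_{k-l}\bigr]_{k,l=0}^{2J-1}\succeq0\, .
\end{split}
\label{eq:Tpos}
\end{equation}
Indeed, both are averages of the positive matrix
$[e^{i(k-l)\delta}\varrho]$, the second with the non-negative weight
$2\cos\delta-2\cos(\Delta/2)$.

For the converse we use a factorization argument known from
trigonometric moment problems~\cite{CV}. Given matrices obeying
Eqs.~\ref{eq:Tlin} and~\ref{eq:Tpos}, write
$\mathcal T=\Psi\Psi^\dagger$, with block rows
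$\Psi_0,\dots,\Psi_{2J}$. Let $U$ be $\Psi$ without its first block
row and $V$ be $\Psi$ without its last one. Then
$UU^\dagger=VV^\dagger$ and
$\mathcal L=UV^\dagger+VU^\dagger-2\cos(\Delta/2)VV^\dagger$. With
$P_+=U+V$, $P_-=-i(U-V)$ and $\tau=\tan(\Delta/4)$, it follows that
\begin{equation}
P_+P_-^\dagger=P_-P_+^\dagger\, ,\qquad
\tau^2P_+P_+^\dagger-P_-P_-^\dagger=(1+\tau^2)\,\mathcal L\succeq0\, .
\end{equation}
By the second relation, the map $P_+^\dagger v\mapsto P_-^\dagger v$
is well defined and has norm at most $\tau$. By the first, it is
symmetric. Krein's theorem~\cite{Krein} states that a bounded
symmetric operator defined on a subspace has a Hermitian extension to
the whole space with the same norm. Calling this extension $H$, we
have $P_-=P_+H$.

Let $e_j$ be an orthonormal basis of eigenvectors of $H$ and write the
eigenvalues as $\tan(\delta_j/2)$, with $|\delta_j|\le\Delta/2$. The
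equation $P_-e_j=\tan(\delta_j/2)P_+e_j$ means
$Ue_j=e^{i\delta_j}Ve_j$, that is, $\Psi_ke_j=e^{ik\delta_j}\psi_j$
with $\psi_j=\Psi_0e_j$. Consequently
\begin{equation}
T_k=\Psi_k\Psi_0^\dagger=\sum_je^{ik\delta_j}\psi_j\psi_j^\dagger\, ,
\qquad k=0,\dots,2J\, .
\end{equation}
These are the moments of a sample in which a fraction $|\psi_j|^2$ of
the events has angle $\delta_j$ and spin state $\psi_j/|\psi_j|$.
\emph{Two spin-$J$ density matrices can come from the same sample in
the cell if and only if Eqs.~\ref{eq:Tlin} and~\ref{eq:Tpos} have a
solution.} Measured kinematic moments can be included, without losing
sufficiency, through the linear constraints $\Tr T_k=c_k$. If the
decay reveals only part of the density matrix, the other elements are
left free.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effect of non-coplanar frames}
\label{sec:nc}

Even $\lt$ changes when the two frames do not share the $y$ axis. This
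happens when one frame is defined by a jet, by a reaction plane or by
the colliding partons, whose unobserved momenta may be included in
$\kappa$. References~\cite{FLSW,Peng} calculated the effect for a
natural distribution that is purely polar. Here we allow any dilepton
distribution, that is, any real positive semidefinite $\rho$ of unit
trace in the second line of Eq.~\ref{eq:W}.

As before, we decompose the sample into events longitudinally
polarized along a unit vector, with components $u$ in frame A and
$v=Ru$ in frame B. The rotation $R(\kappa)$ is now arbitrary. The
integrated matrices are $\rho_A=\av{uu^T}$ and $\rho_B=\av{vv^T}$.

Let $\epsilon$ be the angle between the two $y$ axes, and $\beta_A$,
$\beta_B$ the angles they form with the polarization direction. All
three are angles between lines, in $[0,\pi/2]$. We have
$S=\av{\sin^2\beta}$ in each frame and $|\beta_A-\beta_B|\le\epsilon$
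in each event. The Schwarz inequality gives
$\av{\cos\epsilon}\le\av{\cos(\beta_A-\beta_B)}
\le\sqrt{S_AS_B}+\sqrt{(1-S_A)(1-S_B)}$, or
\begin{equation}
\frac{2+\sqrt{(1+\lt_A)(1+\lt_B)}}{\sqrt{(3+\lt_A)(3+\lt_B)}}
\;\ge\;\av{\cos\epsilon}\, .
\label{eq:nc}
\end{equation}
For coplanar frames this forces $\lt_A=\lt_B$. For any pair of values,
equality is reached with a single polarization direction and two $y$
axes lying in one plane with it, at $\epsilon=|\beta_A-\beta_B|$.
Equation~\ref{eq:nc} is thus the sharp extension of the
frame-invariant identity to non-coplanar frames.

For the complete distributions, the relevant quantity is the root
fidelity~\cite{Uhl},
$\mathcal{B}=\Tr(\rho_A^{1/2}\rho_B\,\rho_A^{1/2})^{1/2}$. T\'oth and
Pitrik~\cite{TP} showed that it is the largest mean overlap between
two pure-state decompositions with common weights. We need the version
for real vectors, which can be connected by spatial rotations, and
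give the short derivation.

If $R$ has axis $\hat k$ and angle $\omega$, then
$u\cdot v=\cos\omega+(1-\cos\omega)(\hat k\cdot u)^2\ge\cos\omega$.
For any positive definite $D$ we also have
$2\,u\cdot v\le u^TDu+v^TD^{-1}v$, so that
$2\av{\cos\omega}\le\Tr D\rho_A+\Tr D^{-1}\rho_B$. Both traces equal
$\mathcal B$ for
$D=\rho_A^{-1/2}(\rho_A^{1/2}\rho_B\,\rho_A^{1/2})^{1/2}\rho_A^{-1/2}$.
Singular matrices are handled by adding a small positive multiple of
the identity to both and taking the limit. Therefore
\begin{equation}
\Tr\bigl(\rho_A^{1/2}\rho_B\,\rho_A^{1/2}\bigr)^{1/2}
\;\ge\;\av{\cos\omega}\, .
\label{eq:fid}
\end{equation}

To reach equality, set $L_A=\rho_A^{1/2}$ and $L_B=\rho_B^{1/2}O$. By
the singular value decomposition, the orthogonal matrix $O$ can be
chosen so that $\Tr L_A^TL_B=\mathcal B$. The quadratic form
$L_A^TL_A-L_B^TL_B$ is traceless. It therefore vanishes on some unit
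vector and is again traceless on the orthogonal complement. Repeating
this step gives an orthonormal basis $e_j$ with
$|L_Ae_j|^2=|L_Be_j|^2\equiv p_j$. For $p_j>0$, define the unit
vectors $u_j=L_Ae_j/\sqrt{p_j}$ and $v_j=L_Be_j/\sqrt{p_j}$. Then
\begin{equation}
\sum_jp_ju_ju_j^T=\rho_A\, ,\qquad
\sum_jp_jv_jv_j^T=\rho_B\, ,\qquad
\sum_jp_j\,u_j\cdot v_j=\mathcal B\, .
\end{equation}
The smallest rotation taking $u_j$ to $v_j$ has
$\cos\omega=u_j\cdot v_j$, which completes the construction.
\emph{Two dilepton distributions can be related by event-dependent
rotations with $\av{\cos\omega}\ge\mathcal B_0$ if and only if
$\mathcal B\ge\mathcal B_0$.}

The invariants of Refs.~\cite{MQZ,GT} under general rotations are, for
these distributions, functions of the eigenvalues
$\nu_1\ge\nu_2\ge\nu_3$ of $\rho$. The trace of a product is at most
the sum of the products of the ordered singular values (von Neumann's
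inequality). Applying this to $\Tr L_A^TL_B$ gives
$\sum_j(\nu_j^A\nu_j^B)^{1/2}\ge\av{\cos\omega}$. This bound is also
sharp, since its left-hand side equals $\mathcal B$ for two diagonal
matrices with ordered entries.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Worked examples}
\label{sec:ex}

The numbers in this section are direct evaluations of the formulae
above, with A the HX frame and B the CS frame. No data are analysed.

Suppose first that the distribution integrated over a cell is exactly
isotropic in one frame, so that $\lt=0$ and $\eta_A=0$. The
fixed-angle invariants would imply isotropy in the other frame as
well. For $\Delta\le\pi/2$, Eqs.~\ref{eq:translate} and~\ref{eq:chi}
give instead
\begin{equation}
-\frac{3\sin\Delta}{4+\sin\Delta}\;\le\;\lth^B\;\le\;
\frac{3\sin\Delta}{4-\sin\Delta}\, .
\end{equation}
Table~\ref{tab:cells} evaluates this range for four cells. The second
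is the full range covered in Ref.~\cite{PHENIX}.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
 & $\pT$ (GeV/$c$) & $|y|$ & $\delta_0$ & $\Delta$ & allowed $\lth^B$\\
\hline
\jpsi & 2--3 & 1.2--2.2 & $41.4^\circ$ & $15.8^\circ$ & $[-0.19,\,0.22]$\\
\jpsi & 2--10 & 1.2--2.2 & $54.5^\circ$ & $42.0^\circ$ & $[-0.43,\,0.60]$\\
$\Upsilon(1S)$ & 10--12 & $<0.6$ & $76.5^\circ$ & $26.9^\circ$ & $[-0.31,\,0.38]$\\
\jpsi & $>25$ & $<1.2$ & $87.1^\circ$ & $5.9^\circ$ & $[-0.08,\,0.08]$\\
\hline
\end{tabular}
\caption{Centre and spread of the HX--CS angle (Eq.~\ref{eq:delta}),
and polar anisotropies possible in one frame when the integrated
distribution is isotropic in the other.}
\label{tab:cells}
\end{table}

The extremes are reached with events at the edges of the angular
range, but a flat population allows a comparable effect. Let
$t=2(\delta-\delta_0)$ be uniform in $[-\Delta,\Delta]$. Take normal
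events for $|t|<\Delta/3$ and, elsewhere, planar events with
$e^{2i\delta_0}\xi_A=-i\,\mathrm{sign}\,t$. The sample is isotropic in
frame A and has
\begin{equation}
\eta_B=\frac{3}{2\Delta}\left(\cos\frac{\Delta}{3}-\cos\Delta\right)
\simeq\frac23\,\Delta
\end{equation}
for small $\Delta$. With $|c|=\sin\Delta/\Delta$,
Eq.~\ref{eq:cbound} allows $|\eta_B|$ up to $\Delta/\sqrt2$ at the
same order, only 6\% more. Effects of this size do require a
polarization that changes strongly in the cell, because the Schwarz
inequality gives
\begin{equation}
|Q_B-c\,Q_A|^2\le(1-|c|^2)\,\av{|q-Q_A|^2}\, .
\end{equation}
Read in reverse, this turns two integrated measurements into a lower
limit on the unresolved kinematic dependence.

The second example is an inconsistency that no invariant can reveal.
Suppose that an analysis reports the same three parameters in both
frames, so that all invariants trivially agree. With
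$\eta_A=\eta_B=\eta$, Eq.~\ref{eq:main} becomes
\begin{equation}
|\eta|\sin\delta_0\le\sin(\Delta/2)\, .
\end{equation}
In the first cell of Table~\ref{tab:cells} this means $|\eta|\le0.21$.
The result $\lth=-0.5$, $\lph=\ltp=0$ in both frames is therefore
impossible there, whatever the production mechanism.

Finally, we return to the scenario of Ref.~\cite{FLSW} in which 60\%
of the events are transversely polarized in the CS frame and 40\% in
the HX frame. Transverse polarization has $s=q=1/2$, so that
\begin{equation}
Q_{\rm HX}=0.2+0.3\,c^*\, ,\qquad Q_{\rm CS}=0.3+0.2\,c\, .
\end{equation}
The difference $|Q_{\rm CS}|^2-|Q_{\rm HX}|^2=0.05\,(1-|c|^2)$ does
not vanish, and a comparison of the second invariant would signal a
bias in a perfect measurement. The value $\lt=1$ is the same for any
proportion of the two processes. Equation~\ref{eq:alpha2}, instead,
returns $\alpha_{\rm HX}=0.2$ and $\alpha_{\rm CS}=0.3$ in every
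rapidity window and for every $\pT$ spectrum, separating the two
contributions from a single cell.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and conclusions}

We have determined all the model-independent relations between
polarization results obtained in two frames from the same finite
kinematic cell.

For dilepton decays, the identity $\lt_A=\lt_B$ is completed by one
inequality. Equation~\ref{eq:main} uses only the cell boundaries and
can be applied to published cell averages. Equation~\ref{eq:cbound}
uses the average $c=\av{e^{2i\delta}}$, which experiments could report
for each cell at little cost. In both cases the conditions are
necessary and sufficient. The allowed sets are convex in
$(S,Q_A,Q_B)$, so that a test with Gaussian uncertainties on these
variables is a convex minimization. A significant violation shows that
the two results are not correct averages of one sample. Agreement does
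not exclude a bias that itself resembles a physical polarization.

No function of the integrated dilepton parameters other than those of
$\lt$ is exactly frame-independent. For any spin, the same role
belongs to the distribution along the normal to the production plane.
The other known invariants should be compared between frames through
the bounds derived here. For general spin the compatibility condition
is a finite matrix inequality, which we have not reduced to a closed
formula. For non-coplanar frames, Eqs.~\ref{eq:nc} and~\ref{eq:fid}
are the sharp replacements for the invariance relations.

Since results in different frames do not determine one another, a
second frame is more than a cross-check. Combined with the first
through Eq.~\ref{eq:alpha2}, it separates processes polarized along
the two axes, independently of the kinematic acceptance, provided that
their fractions and natural polarizations are constant in the cell.

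\end{document}
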